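\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\actson}{\curvearrowright}
\DeclareMathOperator{\AP}{AP}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Random Rounding and Sofic Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hayes's theorem that a probability measure-preserving action of a sofic group has nonpositive entropy if it is generated by a subrepresentation of $L^2$ singular to the left regular representation. Rounding a function at random to a very coarse lattice gives an observable of arbitrarily small Shannon entropy. The rounding error is white noise, and singularity allows it to be removed. The proof starts from the partition definition of sofic entropy and needs no topological models, density theorems for operator algebras, or volume estimates.
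\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the relation between the entropy of a probability measure-preserving action and the unitary representation it induces. Rokhlin and Sina\v\i\ \cite{RS} showed that a transformation with completely positive entropy has countable Lebesgue spectrum, and Dooley and Golodets \cite{DG} extended this to amenable groups. Entropy for the much larger class of sofic groups was introduced by Bowen \cite{Bow}, and in full generality by Kerr and Li \cite{KL}. Its first spectral consequences were found by Hayes \cite{Hayes}, whose main theorem we reprove.

Let $\Gamma$ be a countable group. A measure-preserving action $\Gamma\actson(X,\mu)$ gives a unitary representation $\rho$ on $L^2(X,\mu)$ by $\rho(g)f=f\circ g^{-1}$. Write $\lambda$ for the left regular representation on $\ell^2(\Gamma)$. A representation is \emph{singular} to $\lambda$ if none of its nonzero subrepresentations embeds into $\lambda$. We write $h_{\Sigma,\mu}(X,\Gamma)$ for the entropy of the action with respect to a sofic approximation $\Sigma$.

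\begin{theorem}[Hayes {\cite[Theorem 1.1]{Hayes}}]\label{T:main}
Let $\Sigma$ be a sofic approximation of a countable group $\Gamma$, and let $\Gamma$ act on a standard probability space $(X,\mathcal M,\mu)$ preserving $\mu$. Let $\mathcal H\subseteq L^2(X,\mu)$ be a closed invariant subspace whose elements generate $\mathcal M$ up to null sets. If $\rho|_{\mathcal H}$ is singular to $\lambda$, then
\[h_{\Sigma,\mu}(X,\Gamma)\leq 0.\]
\end{theorem}

The action need not be free or ergodic, and $\mathcal H$ need not be finitely generated or contain a nonzero bounded function. The principal application concerns actions with \emph{completely positive entropy}, meaning that every nontrivial factor has positive entropy.

\begin{cor}[Hayes \cite{Hayes}]\label{C:cpe}
If $\Gamma\actson(X,\mu)$ has completely positive entropy with respect to $\Sigma$, then the restriction of $\rho$ to $L^2(X,\mu)\ominus\CC1$ embeds into $\lambda^{\oplus\infty}$.
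\end{cor}

We know of two earlier approaches. Hayes first establishes a formula for entropy in noncompact Polish models, in order to accommodate unbounded generators. He then uses the double commutant and Kaplansky density theorems to find an element of the group ring separating $\rho|_{\mathcal H}$ from $\lambda$, and counts microstates by means of a spectral projection and a volume estimate. He extends this method to a relative theorem in \cite{HayesRel}. Seward \cite{SewKoop} proves the analogous theorem for the Rokhlin entropy of free actions of all countably infinite groups, together with relative and non-free versions. His argument uses machinery from his generalization of Sina\v\i's factor theorem: an ordering of the orbits, an associated past $\sigma$-algebra, and a bound on Rokhlin entropy by the relative entropy of an element of the full group. We do not treat the relative or Rokhlin versions here.

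Our proof rests on one observation. Take $f\in\mathcal H$ and a small $\eta>0$, and round $\eta f$ to an integer at random and without bias, using independent randomness at each element of $\Gamma$. The result $q$ is almost always $0$, and its Shannon entropy tends to $0$ with $\eta$. On the other hand $q=\eta f+\xi$, where the translates of the error $\xi$ are orthogonal. So $\xi$ generates a copy of $\lambda$, and singularity forces $f$ into the closed linear span of the translates of $q$, however small $\eta$ is. The whole action is therefore encoded by a randomized observable of arbitrarily small entropy. Shannon's inequalities show that such an encoding bounds sofic entropy. Unbounded generators cause no trouble, because we truncate only after singularity has been used, when nothing but $\sigma$-algebras is at stake.

The ingredients have classical origins. Unbiased random rounding is known in signal processing as dithering, and it is well known to make the rounding error white \cite{Rob,GS}. For a recent use of it in estimating entropy rates of quantized Gaussian processes, see \cite{Mag}. For $\Gamma=\ZZ$, Lemma \ref{L:filter} is the fact from Wiener's filtering theory \cite{Wie} that a signal with singular spectrum can be recovered exactly from white noise; compare Furstenberg's treatment of perfect filtering \cite{Fur}. Proposition \ref{P:bound} is a randomized form of the standard bound of sofic entropy by Shannon entropy \cite[Lemma 4.1]{Kerr}. Putting independent labels on a sofic approximation goes back to Bowen's computation for products with Bernoulli shifts \cite{Bow}, and Bernoulli extensions are used to bound Rokhlin entropy in \cite{SewWeak}. What we believe to be new is the combination of coarse rounding and filtering to prove Theorem \ref{T:main}.

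\section{Preliminaries}

\subsection{Notation and Shannon Entropy}

An \emph{observable} is a measurable map into a countable set. It is \emph{finite} if that set is finite. For an observable $\beta$ on a space with a $\Gamma$-action and a finite $F\subseteq\Gamma$, put
\[g\beta=\beta\circ g^{-1},\qquad \beta^F=(g\beta)_{g\in F}.\]
Distances between probability measures are taken in the total variation norm, which on a finite set is the $\ell^1$ norm.

We write $H(Y)$ and $H(Y\mid Z)$ for Shannon entropy and conditional entropy, and use the following textbook facts \cite{CT,Wal}. Both quantities are subadditive in $Y$ and do not increase when $Y$ is replaced by a function of $Y$. Further conditioning does not increase entropy, and $H(Y)\leq H(Z)+H(Y\mid Z)$. Gibbs' inequality says that $H(Y)\leq-\EE\log w(Y)$ for every probability vector $w$. Finally, if $Y$ takes finitely many values and is measurable, up to null sets, for the join of an increasing sequence of $\sigma$-algebras $\mathcal F_n$, then $H(Y\mid\mathcal F_n)\to0$ by martingale convergence.

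\subsection{Sofic Groups and Their Entropy}

A \emph{sofic approximation} of $\Gamma$ is a sequence $\Sigma=(\sigma_i\colon\Gamma\to S_{d_i})$ of maps into symmetric groups with the following two properties. For all $g,h\in\Gamma$, the proportion of points at which $\sigma_i(g)\sigma_i(h)$ and $\sigma_i(gh)$ agree tends to $1$. For all $g\neq h$, the proportion of points at which $\sigma_i(g)$ and $\sigma_i(h)$ agree tends to $0$; equivalently, the same holds for their inverses.

\begin{definition}\label{D:entropy}
Let $\beta\colon X\to B$ be a finite observable, let $F\subseteq\Gamma$ be finite with $e\in F$, and let $\delta>0$. Denote by $\AP(\beta,F,\delta,\sigma_i)$ the set of $\phi\in B^{d_i}$ such that, for $J$ uniform in $\{1,\dots,d_i\}$, the law of $(\phi(\sigma_i(g)^{-1}J))_{g\in F}$ is within $\delta$ of the law of $\beta^F$. For a finite observable $\alpha\colon X\to A$, put
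\[h_{\Sigma,\mu}(\alpha)=\inf_{\beta,F,\delta}\ \limsup_{i\to\infty}\frac1{d_i}\log\bigl|\{\pi\circ\phi:\phi\in\AP(\beta,F,\delta,\sigma_i)\}\bigr|,\]
where $\beta$ ranges over the finite observables with $\alpha=\pi\circ\beta$ for some $\pi\colon B\to A$, and $\log0=-\infty$. Then $h_{\Sigma,\mu}(X,\Gamma)=\sup_\alpha h_{\Sigma,\mu}(\alpha)$.
\end{definition}

This is Kerr's definition \cite[Section 2]{Kerr}, which agrees with those of Bowen and Kerr--Li \cite[Section 3]{Kerr}. Kerr's models formally record a whole pattern in $B^F$ at each point. Keeping only the $e$-coordinate turns one of his $(\beta,F,\delta)$-models into an element of $\AP(\beta,F,(|F|+1)\delta,\sigma_i)$ with the same $\alpha$-labels, so our upper bounds apply equally to his formulation.

\section{A Bound for Entropy in the Presence of Noise}

Give $[0,1]$ Lebesgue measure, and let $\widetilde X=X\times[0,1]^\Gamma$ carry the product measure and the measure-preserving action $g(x,t)=(gx,(t_{g^{-1}h})_{h\in\Gamma})$. We regard functions on $X$ as functions on $\widetilde X$. A \emph{randomized observable} is an observable $\gamma$ on $X\times[0,1]$, regarded as the function $\gamma(x,t_e)$ on $\widetilde X$. Its translates are
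\[(g\gamma)(x,t)=\gamma(g^{-1}x,t_g).\]

\begin{proposition}\label{P:bound}
Let $\alpha\colon X\to A$ be a finite observable, $\gamma\colon X\times[0,1]\to C$ a finite randomized observable, and $F\subseteq\Gamma$ a finite set containing $e$. Then
\[h_{\Sigma,\mu}(\alpha)\leq H(\gamma)+H(\alpha\mid\gamma^F).\]
\end{proposition}

\begin{proof}
The right side equals $\Psi(p)$, where $p$ is the law of $(\alpha,\gamma^F)$ and $\Psi$ is a continuous function on the simplex of probability measures on $A\times C^F$. Changing $\gamma$ on a set of small measure changes $p$ only slightly, and measurable subsets of $X\times[0,1]$ can be approximated by finite unions of rectangles. We may therefore assume that
\[\gamma(x,s)=\theta(\beta(x),s)\]
for a finite observable $\beta\colon X\to B$ and a measurable $\theta\colon B\times[0,1]\to C$. Refining $\beta$, we may also assume that $\alpha=\pi\circ\beta$.

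Fix $\delta>0$ and $i$, and write $d=d_i$. Choose $S\subseteq\AP(\beta,F,\delta,\sigma_i)$ containing exactly one $\phi$ for each value of $\pi\circ\phi$. We must bound $|S|$, and may suppose $S$ is nonempty. Let $\phi\in S$, $s\in[0,1]^d$ and $J\in\{1,\dots,d\}$ be independent and uniformly distributed, and put
\[a_j=\pi(\phi(j)),\qquad c_j=\theta(\phi(j),s_j),\qquad J_g=\sigma_i(g)^{-1}J.\]
The vector $a=(a_j)_j$ is uniform on a set of size $|S|$, and $J_e$ is uniform and independent of $(a,c)$. Hence
\begin{align*}
\frac1d\log|S|=\frac1dH(a)&\leq\frac1d\sum_{j=1}^dH(c_j)+\frac1d\sum_{j=1}^dH(a_j\mid c)\\
&=H(c_{J_e}\mid J)+H(a_{J_e}\mid c,J)\\
&\leq H(c_{J_e})+H\bigl(a_{J_e}\mid(c_{J_g})_{g\in F}\bigr)=\Psi(p'),
\end{align*}
where $p'$ is the law of $(a_{J_e},(c_{J_g})_{g\in F})$.

It remains to compare $p'$ with $p$. Let $\kappa_i$ be the probability that the points $J_g$, $g\in F$, are not all distinct. Then $\kappa_i\to0$ since $\Sigma$ is a sofic approximation. The law of $(\phi(J_g))_{g\in F}$ is within $\delta$ of the law of $\beta^F$. Given $\phi$ and $J$, the variables $s_{J_g}$ are independent and uniform whenever the $J_g$ are distinct. So the law of $(\phi(J_g),s_{J_g})_{g\in F}$ is within $\delta+2\kappa_i$ of the law of $(\beta(g^{-1}x),t_g)_{g\in F}$ on $\widetilde X$. Applying $\pi$ and $\theta$ gives $\|p'-p\|\leq\delta+2\kappa_i$. Let $i\to\infty$ and then $\delta\to0$, and use the continuity of $\Psi$.
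\end{proof}

\section{Consequences of Singular Spectrum}

\subsection{Filtering and Rounding}

\begin{lemma}\label{L:filter}
Let $\rho$ be a unitary representation of $\Gamma$ on a Hilbert space $\mathcal K$, and let $\mathcal H\subseteq\mathcal K$ be a closed invariant subspace with $\rho|_{\mathcal H}$ singular to $\lambda$. Suppose that $f\in\mathcal H$, that $\xi\in\mathcal K$, and that the vectors $\rho(g)\xi$, $g\in\Gamma$, are pairwise orthogonal. Then $f$ lies in the closed linear span of $\{\rho(g)(f+\xi):g\in\Gamma\}$.
\end{lemma}

\begin{proof}
Let $Q$ be the projection onto the orthogonal complement of this span. Then $Q$ commutes with $\rho$, and $Q(f+\xi)=0$. By Bessel's inequality, the formula
\[(Tv)(g)=\ip{Qv,\rho(g)\xi}\]
defines a bounded operator $T\colon\mathcal H\to\ell^2(\Gamma)$, and $T\rho(h)=\lambda(h)T$ for all $h\in\Gamma$. The partial isometry in the polar decomposition of $T$ embeds the subrepresentation $\mathcal H\ominus\ker T$ into $\lambda$. By singularity, $T=0$. Therefore
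\[\|Qf\|^2=-\ip{Qf,Q\xi}=-\ip{Qf,\xi}=-(Tf)(e)=0.\qedhere\]
\end{proof}

\begin{lemma}\label{L:round}
Let $\mathcal H\subseteq L^2(X,\mu)$ be a closed invariant subspace with $\rho|_{\mathcal H}$ singular to $\lambda$. For every $f\in\mathcal H$ and $\varepsilon>0$ there is a randomized observable $q$, with values in the Gaussian integers, such that $H(q)<\varepsilon$ and $f$ is almost everywhere equal to a measurable function of $(gq)_{g\in\Gamma}$.
\end{lemma}

\begin{proof}
For real $r$ and $s\in[0,1]$, the integer $\lfloor r+s\rfloor$ is within $1$ of $r$. It is nonnegative if $r\geq0$ and nonpositive if $r<0$. Moreover
\begin{equation}\label{E:unbiased}
\int_0^1\lfloor r+s\rfloor\,ds=r,\qquad\text{and hence}\qquad\int_0^1\bigl|\lfloor r+s\rfloor\bigr|\,ds=|r|.
\end{equation}
For $0<\eta<1$, define
\[q(x,s)=\lfloor\eta\re f(x)+s\rfloor+\sqrt{-1}\,\lfloor\eta\im f(x)+s\rfloor,\]
and let $\xi=q-\eta f$, a bounded function on $\widetilde X$. For fixed $x$, the function $(g\xi)(x,\cdot)$ depends only on $t_g$, and it has mean zero by \eqref{E:unbiased}. The $t_g$ are independent, so the translates of $\xi$ are pairwise orthogonal. Lemma \ref{L:filter}, applied in $L^2(\widetilde X)$, shows that $\eta f$ lies in the closed linear span of the functions $gq$. This proves the measurability assertion for every $\eta$.

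Let $Y$ be the real or the imaginary part of $q$. By \eqref{E:unbiased}, $\EE|Y|\leq\eta\|f\|_1$. Gibbs' inequality for the probability vector $w(k)=\frac{1-\eta}{1+\eta}\,\eta^{|k|}$ on $\ZZ$ gives
\[H(Y)\leq\log\frac{1+\eta}{1-\eta}+\|f\|_1\,\eta\log\frac1\eta.\]
The right side tends to $0$ with $\eta$, so $H(q)\leq H(\re q)+H(\im q)<\varepsilon$ for small $\eta$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $\varepsilon>0$ and a dense sequence $(f_k)_{k\geq1}$ in $\mathcal H$. The $f_k$ generate $\mathcal M$ up to null sets. By Lemma \ref{L:round}, there are randomized observables $q_k$ with $H(q_k)<2^{-k}\varepsilon$ such that $f_k$ is a function of the translates of $q_k$.

Let $\gamma_n$ be the tuple $(q_1,\dots,q_n)$ with every entry of modulus greater than $n$ replaced by a symbol $*$. Then $\gamma_n$ is a finite randomized observable, and $H(\gamma_n)\leq\sum_kH(q_k)<\varepsilon$. Choose finite sets $F_n$ containing $e$ and increasing to $\Gamma$. The $\sigma$-algebras generated by $\gamma_n^{F_n}$ increase with $n$. Every $gq_k$ is measurable for their join, which therefore contains $\mathcal M$ up to null sets. So for any finite observable $\alpha$ on $X$, Proposition \ref{P:bound} gives
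\[h_{\Sigma,\mu}(\alpha)\leq\varepsilon+\lim_{n\to\infty}H(\alpha\mid\gamma_n^{F_n})=\varepsilon.\]
As $\alpha$ and $\varepsilon$ were arbitrary, $h_{\Sigma,\mu}(X,\Gamma)\leq0$.
\end{proof}

The corollary follows by the same reasoning as in \cite{Hayes}.

\begin{proof}[Proof of Corollary \ref{C:cpe}]
Take a maximal family of pairwise orthogonal nonzero subrepresentations of $L^2(X,\mu)\ominus\CC1$, each of which embeds into $\lambda$. The family is countable by separability. Let $\mathcal H$ be its orthogonal complement in $L^2(X,\mu)\ominus\CC1$. By maximality $\rho|_{\mathcal H}$ is singular to $\lambda$. The factor generated by $\mathcal H$ has nonpositive entropy by Theorem \ref{T:main}, so it is trivial. Thus $\mathcal H$ consists of constants, and $\mathcal H=0$.
\end{proof}

\end{document}
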